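\documentclass{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[a4paper, margin=1.3in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathcal{C}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\chib}{\chi_{\mathrm{b}}}
\newcommand{\chipr}{\chi_{\mathrm{pr}}}
\DeclareMathOperator{\dil}{dil}

\begin{document}

\title[A canonical topology on unparameterised path space]{A canonical topology on unparameterised path space and a converse to the universal limit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

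\begin{abstract}
The signature identifies the tree-like equivalence classes of bounded variation paths, or of weakly geometric rough paths, with a group of tensor series. Cass and Turner \cite{CT1} compared three topologies on this space of unparameterised paths, none of which is canonical. We show that a fourth is singled out by the theory of controlled differential equations. It is the inductive limit of the sets on which the variation is bounded.

Our main result is a converse to Lyons' universal limit theorem. Suppose that unparameterised paths act continuously on a compact metric space, on which no differentiable structure is given. For paths of bounded variation, we construct coordinates in which the action is the solution map of a uniquely solvable differential equation with continuous vector fields. For $p$-rough paths and any $q<p$, we show that the action is a factor of a uniquely solvable equation driven by $q$-rough paths. It follows that there is exactly one separable group topology whose continuous actions are those given by differential equations. This holds for bounded variation paths, for Young paths and for the group of all rough paths.

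This topology is complete and completely regular, and it satisfies Prokhorov's theorem. No separable metrisable group topology with the same Borel sets satisfies that theorem. As an application, we prove that the continuous homomorphisms from unparameterised loops to a compact Lie group are precisely the holonomies of continuous connections, and that continuity on rough loops forces the connection to be smooth.
\end{abstract}
\maketitle

\section{Introduction}
Let $V$ be a Euclidean space of dimension at least two. The signature of a continuous path of bounded variation in $V$ is the sequence of its iterated integrals \cite{Chen}. Hambly and Lyons \cite{HL} proved that it determines the path up to tree-like equivalence, and this was extended to weakly geometric $p$-rough paths in \cite{BGLY}. The equivalence classes, called unparameterised paths, form a group $\C_p$ under concatenation. Any statement about approximating functions on this group, or about the convergence of probability measures on it, presupposes a topology.

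Cass and Turner \cite{CT1} examined three candidates on $\C_1$ and found a drawback in each. The product topology $\chipr$ inherited from the tensor algebra is not Baire. The quotient $\chi_\tau$ of the $1$-variation topology is not metrisable, and they left open whether it is completely regular. In the topology $\chi_d$ obtained by comparing tree-reduced representatives, concatenation is discontinuous. Like Hambly and Lyons, they regard no choice as canonical.

We show that a canonical choice is imposed by the role of paths as controls. Consider a system with a metric state space $X$, which a path $\gamma$ steers from the state $x$ to a state $x\cdot\gamma$. Suppose only the following.
\begin{enumerate}
\item The state $x\cdot\gamma$ does not depend on the parameterisation of $\gamma$.
\item Controls can be applied in succession: $x\cdot(\gamma*\sigma)=(x\cdot\gamma)\cdot\sigma$.
\item Running a control backwards undoes it: $(x\cdot\gamma)\cdot\overleftarrow{\gamma}=x$.
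\item If $x_n\to x$, and $\gamma^n\to\gamma$ uniformly with bounded $p$-variation, then $x_n\cdot\gamma^n\to x\cdot\gamma$.
\end{enumerate}
By the universal limit theorem \cite{Lyons}, the equation $dy=f(y)\,d\gamma$ has these properties when $f$ is sufficiently regular. The four properties mention no derivative, and $X$ need not be a manifold. Our main result, Theorem \ref{thm: converse}, says that on compact spaces there are nevertheless no other examples.
\begin{itemize}
\item If $p=1$, then $X$ embeds in a Hilbert space in such a way that the system becomes a uniquely solvable equation $dy=f(y)\,d\gamma$ with $f$ continuous.
\item If $1\le q<p$, then the state of the system is a continuous function of the solution of a uniquely solvable rough differential equation, in the sense of Davie \cite{Davie}, driven by $q$-rough paths.
\end{itemize}
Properties (1)--(4) say precisely that $\C_p$ acts continuously on $X$ for a certain topology $\chib$, which we call the bounded topology. On $\C_1$ it lies between $\chipr$ and $\chi_\tau$. We draw the following conclusions about it.
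\begin{itemize}
\item On $\C_1$, and on $\bigcup_{q<p}\C_q$ for $1<p\le\infty$, it is the \emph{only} separable group topology whose continuous actions are those given by differential equations. On $\C_1$ it is also the weakest topology for which all It\^o maps are continuous (Theorem \ref{thm: unique}).
\item It is complete and completely regular, its compact sets are the closed sets of bounded variation, and both halves of Prokhorov's theorem hold (Proposition \ref{prop: basic}).
\item It is not metrisable, and this cannot be remedied. No Polish group topology makes the signature measurable, and Prokhorov's theorem fails for $\chipr$ and for every other separable metrisable group topology with the same Borel sets (Theorem \ref{thm: nopolish}).
\item The continuous homomorphisms from the group of loops to a compact Lie group are the holonomies of continuous connections. Those which are continuous on all rough loops are the holonomies of smooth connections (Theorem \ref{thm: holonomy}).
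\end{itemize}

The difficulty is to find any non-constant function on $X$ which is differentiable along the action. For a Lie group one convolves against Haar measure \cite{Garding}. Here there is no Haar measure, and the corresponding assertion for unitary representations is false (Remark \ref{rem: unitary}). For $p=1$ we argue by duality, cutting random trajectories into short pieces and reassembling them as a Markov chain. For rough paths we alternate two operations over a geometric sequence of scales. The first is an average over the free nilpotent group. The second is an infimal convolution, which repairs the error caused by the fact that the nilpotent group does not itself act.

\subsection{Earlier work and the scope of the results}
The analysis of \cite{CT1} was extended to rough paths in \cite{CT2}, where $\chi_d$ is also shown to be Polish for $p=1$. The tree geometry of $\C_p$ is studied in \cite{MPS}. The definition of $\chib$ imitates the bounded weak-$*$ topology of a dual Banach space. The compactness on which it rests is well known and is exploited in \cite{CT1,CST}, and Proposition \ref{prop: basic} is general topology.

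The converse results of which we are aware assume differentiability. This is so in the realisation theory of Jakubczyk \cite{Jakubczyk}, and in the reconstruction of a connection from its holonomy, proposed by Kobayashi \cite{Kobayashi} and carried out by Barrett \cite{Barrett} and by Caetano and Picken \cite{CP}. The exception is abelian. De Pauw, Moonens and Pfeffer \cite{DMP} represent suitably continuous linear functionals on normal currents by continuous differential forms, by a duality argument related to that of Bourgain and Brezis \cite{BB}. Section \ref{sec: bv} is a non-commutative counterpart of their theorem in degree one, and the Markov chain there plays the part of Smirnov's decomposition of currents into curves \cite{Smirnov}. The passage from polynomial approximation at all scales to Taylor expansions in Section \ref{sec: rough} is Campanato's \cite{Campanato}.

The equations we construct live in general on compact subsets of infinite-dimensional spaces, and their coefficients are differentiable only along trajectories. For rough paths we lose an arbitrarily small amount in the exponent, and we obtain uniqueness after adjoining the truncated signature of the driver to the state. We do not settle whether these two concessions are necessary. Neither is made when $p=1$.

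\section{Signatures and unparameterised rough paths}
Let $p\ge1$ and $N=\lfloor p\rfloor$. We write $T^N(V)$ for the truncated tensor algebra, $a_{[k]}$ for the component of $a$ in $V^{\otimes k}$, and $G_N\subset T^N(V)$ for the free nilpotent group with its Carnot--Carath\'eodory norm $|\cdot|$. The dilation $\dil_t$ multiplies $a_{[k]}$ by $t^k$.

\begin{definition}
A $p$-rough path is a continuous path $\gamma:[0,1]\to G_N$ which starts at $\one$ and has finite $p$-variation $\|\gamma\|_p$. We put $\gamma_{s,t}=\gamma_s^{-1}\gamma_t$, and we denote the signature of $\gamma$ by $S(\gamma)$ and that of its restriction to $[s,t]$ by $S_{s,t}(\gamma)$. A sequence of $p$-rough paths converges boundedly if it converges uniformly and is bounded in $p$-variation.
\end{definition}

For $p=1$ these are the continuous paths of bounded variation in $V$. A path is tree-like if it factors as $\psi\circ\phi$, where $\phi$ is a continuous loop in a real tree.

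\begin{theorem}[\cite{HL}, \cite{BGLY}]\label{thm: HL}
A $p$-rough path has signature $\one$ if and only if it is tree-like.
\end{theorem}

\begin{notation}
We identify $\C_p$ with the group of signatures of $p$-rough paths, and put
\[
\|g\|_p=\inf\{\|\gamma\|_p:S(\gamma)=g\},\qquad B_p(R)=\{g\in\C_p:\|g\|_p\le R\}.
\]
The sets $B_p(R)$ are called balls. The truncation $\C_p\to G_N$ is denoted by $\pi$ and its kernel by $\N$. We drop the subscript $p$ when it is fixed.
\end{notation}

We use the following standard facts from \cite[Chapters 5 and 7--9]{FV}. Under bounded convergence, signatures converge in the product topology and $p$-variation is lower semicontinuous. A sequence which is bounded in $p$-variation has, up to reparameterisation, a boundedly convergent subsequence. Hence the infimum above is attained, and balls are compact in $\chipr$. We have
\[
\|gh\|\le\|g\|+\|h\|,\quad\|g^{-1}\|=\|g\|,\quad\|\dil_tg\|=t\|g\|,\quad\pi B(R)=\{a:|a|\le R\}.
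\]
The function $\omega_\gamma(s,t)=\|\gamma|_{[s,t]}\|_p^p$ is a control: it is continuous, superadditive and zero on the diagonal. In particular $g$ is a product of at most $1+\|g\|^p$ elements of $B(1)$. If $q\le p$, then $\C_q\subset\C_p$ and $\|g\|_p\le C\|g\|_q$.

Let $\mathcal P$ be the space of restrictions to $G_N$ of linear functionals on $T^N(V)$. It is invariant under left and right translations, and it consists of the polynomials of weighted degree at most $N$ in exponential coordinates. Every open subset of $G_N$ spans $T^N(V)$. By scaling, the part $Q_k$ of degree $k$ of any $Q\in\mathcal P$ therefore satisfies
\begin{equation}\label{eq: coefficients}
|Q_k|\le C\epsilon^{-k}\sup_{|a|\le\epsilon}|Q(a)|.
\end{equation}

Elements of $\N$ can be inserted into a path at a cost which is essentially additive.

\begin{lemma}\label{lem: loops}
\begin{enumerate}
\item If $\ell_1,\dots,\ell_n\in\N$, then $\|\ell_1\cdots\ell_n\|^p\le2^p\sum_i\|\ell_i\|^p$.
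\item Let $\gamma$ be a $p$-rough path. Along a sequence of partitions $(t_i)$ with mesh tending to zero, let $g_i=S_{t_{i-1},t_i}(\gamma)$ and choose $\ell_i\in\N$ so that $\sum_i\|\ell_i\|^p$ stays bounded and $\max_i\|\ell_i\|\to0$. Then $g_1\ell_1\cdots g_n\ell_n$ stays in a ball and converges to $S(\gamma)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Represent each $\ell_i$ by a loop in $G_N$ of least $p$-variation, and insert it into $\gamma$ at time $t_i$. Complete loops contribute nothing to increments. An increment of the new path is thus either an increment of one loop, or a product of a final part of a loop, an increment of $\gamma$ and an initial part of a loop. The $p$-th power of its $p$-variation is therefore at most $3^p(\|\gamma\|_p^p+\sum_i\|\ell_i\|^p)$. If $\gamma$ is constant there are only two factors, which gives the first item. For the second, run the $i$-th piece of $\gamma$ and the $i$-th loop during $[t_{i-1},t_i]$. The resulting paths converge boundedly to $\gamma$.
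\end{proof}

\subsection{Actions of unparameterised paths}
All actions are on the right and are written $(x,g)\mapsto xg$.

\begin{lemma}\label{lem: descent}
Let $X$ be a metric space. A map $(x,\gamma)\mapsto x\cdot\gamma$ has properties (1)--(4) of the introduction if and only if $x\cdot\gamma=xS(\gamma)$ for an action of $\C_p$ which is continuous on $X\times B(R)$ for every $R$.
\end{lemma}
\begin{proof}
Such an action clearly has the four properties. Assume conversely that they hold, and let $\gamma=\psi\circ\phi$ be tree-like. Given a partition $(t_i)$, replace $\phi$ on each $[t_{i-1},t_i]$ by the arc from $\phi(t_{i-1})$ to $\phi(t_i)$, and let $\gamma'$ be the image of the new loop under $\psi$. During $[t_{i-1},t_i]$ the loop $\phi$ visits every point of this arc, and the first visits occur in order. Hence $\|\gamma'\|_p\le\|\gamma\|_p$, and $\gamma'\to\gamma$ boundedly as the mesh tends to zero. The new loop is an edge loop in a finite tree, so it is reduced to a point by finitely many cancellations of an edge with its reverse. Properties (1)--(3) give $x\cdot\gamma'=x$, and (4) gives $x\cdot\gamma=x$.

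By Theorem \ref{thm: HL}, $x\cdot\gamma$ now depends only on $S(\gamma)$, and it defines an action. If $g_n\to g$ in $B(R)$, every subsequence has a further subsequence with representatives converging boundedly to a representative of $g$. Continuity follows from (4).
\end{proof}

\section{The bounded topology on unparameterised path space}
For $1<p\le\infty$ put $\C_{p-}=\bigcup_{q<p}\C_q$. Thus $\C_{2-}$ is the group of Young paths and $\C_{\infty-}$ is the group of all rough paths. In this section $\C$ is either $\C_p$, with the balls $B_p(R)$, or $\C_{p-}$, with the balls $B_q(R)$ for $q<p$.

\begin{definition}
A subset of $\C$ is closed in the bounded topology $\chib$ if its intersection with every ball is closed in $\chipr$.
\end{definition}

Unless stated otherwise, $\C$ carries this topology. On $\C_1$ we have $\chipr\subseteq\chib\subseteq\chi_\tau$, because convergence in $1$-variation implies bounded convergence. We say that a space has the Prokhorov property if a set of Borel probability measures on it is relatively weakly compact exactly when it is tight.

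\begin{proposition}\label{prop: basic}
The space $(\C,\chib)$ is a separable, complete and completely regular topological group with the Prokhorov property. It has the same Borel sets as $\chipr$, and its compact sets are the closed subsets of balls. An action on a locally compact metric space $X$ is continuous if and only if it is continuous on $X\times B$ for each ball $B$.
\end{proposition}
\begin{proof}
There is an increasing sequence of balls $K_n$ such that every ball lies in some $K_n$. So $\C$ is a $k_\omega$-space, that is, a Hausdorff inductive limit of a sequence of compact sets. Such a space is normal, and each compact subset lies in some $K_n$. Moreover $\C\times\C$ and $X\times\C$ are the inductive limits of $K_n\times K_n$ and $X\times K_n$; see \cite{FT}. The group operations are continuous in $\chipr$ and send balls into balls, so they are continuous in $\chib$. Every topological group which is a $k_\omega$-space is complete \cite{HM}. Each closed set is a countable union of compact metrisable sets, which gives separability and the equality of the Borel sets. It also shows that all Borel probability measures are Radon.

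Tight sets of Radon probability measures on a completely regular space are relatively compact \cite[Theorem 8.6.7]{Bogachev}. Suppose that a compact set $\mathcal M$ of probability measures is not tight. There are then $\delta>0$, measures $\mu_n\in\mathcal M$ and compact sets $L_n$ disjoint from $K_n$ with $\mu_n(L_n)>\delta$. The sets $A_m=\bigcup_{n\ge m}L_n$ are closed and decrease to the empty set. The upper semicontinuous functions $\mu\mapsto\mu(A_m)$ therefore decrease to zero, uniformly on $\mathcal M$ by Dini's theorem. This contradicts $\mu_m(A_m)>\delta$.
\end{proof}

\subsection{Polish group topologies?}
Cass and Turner explain why a Polish topology would be desirable for probability on $\C_1$. We show that this is incompatible with the group structure.

\begin{theorem}\label{thm: nopolish}
Let $\chi$ be a group topology on $\C$ for which the signature is Borel measurable.
\begin{enumerate}
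\item If $\chi$ is Baire, then it is discrete. In particular it is not Polish.
\item If $\chi$ is separable and metrisable and has the same Borel sets as $\chipr$, then it does not have the Prokhorov property.
\end{enumerate}
Consequently Prokhorov's theorem fails for $\chipr$, and $\chib$ is not metrisable.
\end{theorem}
\begin{proof}
Suppose that $\chi$ is Baire. Balls are Borel sets, and one of them, $B$, is not meagre. By Pettis' theorem \cite[Theorem 9.9]{Kechris}, $B^{-1}B$ is a neighbourhood of $\one$. Hence so is some ball $B_q(R)$.

Let $v$ be a unit vector and $T>2R$. We claim that if $g$ and $h=e^{Tv}ge^{-Tv}$ both lie in $B_q(R)$, then $g\in e^{\R v}$. Concatenate the segment $Tv$, a minimal representative of $g$, the segment $-Tv$ and a minimal representative of $h^{-1}$. The result is a tree-like path $\psi\circ\phi$. By Theorem \ref{thm: HL}, its running signature at time $t$ depends only on $\phi(t)$. Thus $\phi$ is injective on the first segment, and the arc it traces there is covered again by the other three pieces. In particular the running signature returns to $e^{Tv/2}$. Its first level is within $R$ of $Tv$ on the second piece, and within $R$ of $0$ on the fourth. So the return occurs on the third piece, and $e^{Tv/2}=e^{Tv}ge^{-sv}$ for some $s$. This proves the claim.

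It follows that $e^{\R v}$ is a neighbourhood of $\one$. Taking two independent vectors $v$ shows that $\{\one\}$ is open.

In the second item the Borel structure is standard, so $(\C,\chi)$ is a Borel subset of its completion. Preiss \cite{Preiss} proved that a co-analytic separable metric space with the Prokhorov property is completely metrisable, and this is excluded by the first item.
\end{proof}

\section{Differentiable observables}\label{sec: observables}
In this section $\C_p$ acts continuously on a compact metric space $X$. We fix exponents satisfying either
\[
p=r=1\qquad\text{or}\qquad N<r<p<N+1 .
\]
Constants $C$ depend only on $p$, $r$ and $V$. We shall often use two consequences of compactness. For $u\in C(X)$, the functions $x\mapsto u(xg)$ with $g$ in a ball are equicontinuous. Also $xg\to x$ uniformly in $x$ as $\|g\|\to0$.

\begin{definition}
A function $u\in C(X)$ is an observable if there are continuous maps $u^{(k)}:X\to(V^{\otimes k})^*$ such that
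\[
u(xg)-u(x)-\sum_{k=1}^Nu^{(k)}(x)g_{[k]}
\]
is $o(\|g\|)$ uniformly in $x$ when $p=1$, and is bounded by $\Lambda\|g\|^r$ for some $\Lambda$ when $p>1$. We put $\|u\|_{(r)}=\|u\|_\infty+\sum_k\|u^{(k)}\|_\infty+\Lambda$, with the least such $\Lambda$ when $p>1$ and with $\Lambda=0$ when $p=1$.
\end{definition}

For $p=1$, summing over partitions shows that the condition is equivalent to
\begin{equation}\label{eq: chain}
u(x_t)-u(x_s)=\int_s^tu^{(1)}(x_v)\,d\gamma_v
\end{equation}
along every trajectory $x_t=xS_{0,t}(\gamma)$. The next theorem is the analytic core of the paper.

\begin{theorem}\label{thm: smoothing}
Let $u\in C(X)$, $\delta>0$ and $0<\epsilon\le1$, and suppose that $|u(xg)-u(x)|\le\delta$ whenever $\|g\|\le\epsilon$. Then there is an observable $\tilde u$ with
\[
\|\tilde u-u\|_\infty\le C\delta,\qquad\|\tilde u\|_{(r)}\le C(\|u\|_\infty+\delta)\epsilon^{-r}.
\]
In particular, the observables are dense in $C(X)$.
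\end{theorem}

Dividing $u$ by $\delta$ and composing the action with $\dil_\epsilon$ reduces the proof to the case $\delta=\epsilon=1$. We treat this case in the next two subsections, after recording the consequence that will give uniqueness of solutions.

\begin{corollary}\label{cor: separation}
If $0<\epsilon\le1$ and $x'\notin xB(\epsilon)$, then there is an observable $u$ with $u(x)-u(x')>\frac12$ and $\|u\|_{(r)}\le C\epsilon^{-r}$.
\end{corollary}
\begin{proof}
Choose a continuous $v:X\to[0,1]$ which equals $1$ on the compact set $xB(\epsilon)$ and vanishes at $x'$. Put $w(y)=\inf_g\{v(yg)+\|g\|/\epsilon\}$. Only $g\in B(\epsilon)$ matter, so $w$ is continuous. It satisfies $0\le w\le1$, $w(x)=1$, $w(x')=0$ and $|w(yg)-w(y)|\le\|g\|/\epsilon$. Apply Theorem \ref{thm: smoothing} to $w$ at scale $c\epsilon$ with $\delta=c$, where $c$ is a small constant.
\end{proof}

\begin{remark}\label{rem: unitary}
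The analogue of Theorem \ref{thm: smoothing} for unitary representations fails. Let $V=\R^2$, and let $\varphi\in L^1(\R)$ be real and square-integrable on no interval. Approximating $\varphi$ in $L^1$ by continuous functions shows that
\[
(U_\gamma\psi)(x)=\exp\Big(i\int_0^1\varphi(x+\gamma^1_t)\,d\gamma^2_t\Big)\psi(x+\gamma^1_1)
\]
defines a strongly continuous representation of $\C_1$ on $L^2(\R)$. The domains of the generators $d/dx$ and $i\varphi$ meet only in $0$. Such pairs of operators are familiar from the theory of product formulas \cite{Chernoff}.
\end{remark}

\subsection{Paths of bounded variation}\label{sec: bv}
Let $p=1$. A cocycle is a continuous function $c:X\times\C_1\to\R$ such that $c(x,gh)=c(x,g)+c(xg,h)$. For $u\in C(X)$ and continuous $F:X\to V^*$ we have the cocycles
\[
\partial u(x,g)=u(xg)-u(x),\qquad I_F(x,S(\gamma))=\int_0^1F(xS_{0,t}(\gamma))\,d\gamma_t .
\]
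The second is well defined and continuous by Lemma \ref{lem: descent}, applied to the state space $X\times\R$. A function $u$ is an observable exactly when $\partial u=I_F$ for some $F$.

\begin{lemma}\label{lem: markov}
Let $c$ be a cocycle with $|c(x,g)|\le\|g\|$. For every $\eta>0$ there is a continuous $F$ with $\|F\|_\infty\le1$ such that $c-I_F\le\eta$ on $X\times B(1)$.
\end{lemma}
\begin{proof}
Let $\Omega$ be the product of $X$ with the set of $1$-Lipschitz paths in the uniform topology. It is compact, and we regard cocycles as continuous functions on it. Suppose that the lemma fails. The convex set $\{c-I_F:\|F\|_\infty\le1\}$ is then disjoint from the open convex set of functions on $\Omega$ which are everywhere less than $\eta$. By the Hahn--Banach theorem there is a random element $(x,\gamma)$ of $\Omega$ with $\E[c-I_F]\ge\eta$ for all these $F$. Put $x_t=xS_{0,t}(\gamma)$, and let $T$ be uniform on $[0,1]$ and independent of $(x,\gamma)$. Since $\E[I_F]=\E[F(x_T)\dot\gamma_T]$, taking the supremum over $F$ gives
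\begin{equation}\label{eq: dual}
\E[c]\ge\beta+\eta,\qquad\text{where }\beta=\E\big|\E[\dot\gamma_T\,|\,x_T]\big|.
\end{equation}
We shall contradict this by showing that $\E[c]\le\beta$.

Fix $0<\tau<1$ and let $0<h<\tau$. We define a random \emph{step}, consisting of an initial state, a control of duration $h$ and a final state. The initial state is $x_T$. If $T\le1-h$, the control is $\gamma|_{[T,T+h]}$ and the final state is $x_{T+h}$. Otherwise the control is constant, the final state is $x_{T+h-1}$, and we mark the step as a restart. Let $\xi$ be the signature of the control, and put $b(x_T)=\E[\pi\xi\,|\,x_T]$. Then $|b|\le h$, and $\pi\xi/h\to\dot\gamma_T$ in $L^1$ as $h\to0$. Also $t\mapsto c(x,S_{0,t}(\gamma))$ is $1$-Lipschitz. Hence
\begin{equation}\label{eq: step}
\E|b(x_T)|=h\beta+o(h),\qquad\E[c(x_T,\xi)]=h\,\E[c]+O(h^2).
\end{equation}

The initial and final states have the same law. We can therefore form a stationary Markov chain of steps, each drawn from the conditional law of a step given that its initial state is the final state of the previous one. Take $m=\lfloor\tau/h\rfloor$ steps, with initial states $Y_k$ and signatures $\xi_k$ for $1\le k\le m$. The partial sums of $\pi\xi_k-b(Y_k)$ form a martingale, and by Doob's inequality the square of their largest norm has mean at most $4mh^2\le4\tau h$. Thus the uniform distance between the concatenation of the $m$ controls and the polygon with increments $b(Y_k)$ tends to zero in probability. Both paths are $1$-Lipschitz, and we keep them constant after time $mh$. As $c$ is uniformly continuous on $\Omega$,
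\begin{align*}
\E[c(Y_1,\xi_1\cdots\xi_m)]&=\E\big[c(Y_1,e^{b(Y_1)}\cdots e^{b(Y_m)})\big]+o(1)\\
&\le\sum_k\E|b(Y_k)|+o(1)=\tau\beta+o(1).
\end{align*}
If no restart occurs, then $c(Y_1,\xi_1\cdots\xi_m)=\sum_kc(Y_k,\xi_k)$. Both sides are always bounded by $\tau$, and a restart occurs with probability at most $mh\le\tau$. Using (\ref{eq: step}) and letting $h\to0$, we obtain $\tau\E[c]\le\tau\beta+2\tau^2$. Letting $\tau\to0$ contradicts (\ref{eq: dual}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: smoothing} for $p=1$]
Suppose first that a cocycle $c$ is at most $\eta$ on $X\times B(1)$. Then $c(x,g)\le\eta(1+\|g\|)$ for all $g$. The function
\[
\phi(x)=\sup_g\{c(x,g)-2\eta\|g\|\}
\]
takes values in $[0,\eta]$, and it is continuous because only $g\in B(1)$ matter. The cocycle identity gives $(c+\partial\phi)(x,g)\le2\eta\|g\|$. Replacing $(x,g)$ by $(xg,g^{-1})$ changes the sign of the left side, so
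\begin{equation}\label{eq: repair one}
|(c+\partial\phi)(x,g)|\le2\eta\|g\| .
\end{equation}

Apply this to $\partial u$ with $\eta=1$. We obtain $\phi_0$ such that $c_0=\partial(u+\phi_0)$ is bounded by $2\|g\|$. Suppose inductively that $|c_j(x,g)|\le2^{1-j}\|g\|$. Lemma \ref{lem: markov} gives $F_j$ with $\|F_j\|_\infty\le2^{1-j}$ and $c_j-I_{F_j}\le2^{-1-j}$ on $X\times B(1)$. By (\ref{eq: repair one}) there is $\phi_{j+1}$ with $\|\phi_{j+1}\|_\infty\le2^{-1-j}$ such that
\[
c_{j+1}=c_j-I_{F_j}+\partial\phi_{j+1}
\]
is bounded by $2^{-j}\|g\|$. Put $\tilde u=u+\sum_j\phi_j$ and $F=\sum_jF_j$. Then $\partial\tilde u=I_F$, with $\|\tilde u-u\|_\infty\le2$ and $\|F\|_\infty\le4$.
\end{proof}

\subsection{Rough paths}\label{sec: rough}
Now let $N<r<p<N+1$. For $w\in C(X)$ we introduce two quantities:
\[
[w]=\sup_{x\in X,\ \ell\in\N\setminus\{\one\}}\frac{|w(x\ell)-w(x)|}{\|\ell\|^p},\qquad
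\mathcal E(w,\epsilon)=\sup_{x\in X}\,\min_{Q\in\mathcal P}\,\sup_{\|g\|\le\epsilon}|w(xg)-Q(\pi g)| .
\]
The first measures how far $w(xg)$ is from being a function of $\pi g$. The second measures how far it is from being a polynomial.

For $a\in G_N$ let $\varsigma(a)$ be the signature of the $p$-rough path $t\mapsto\exp(t\log a)$. The map $\varsigma$ is continuous and $\pi\varsigma(a)=a$. By homogeneity $\|\varsigma(a)\|\le c_0|a|$ for some $c_0\ge1$. Fix a smooth probability density on $G_N$ supported in $\{|a|\le1/c_0\}$, let $\varphi_\epsilon$ be the density of its image under $\dil_\epsilon$, and put
\[
P_\epsilon w(x)=\int_{G_N}w(x\varsigma(a))\varphi_\epsilon(a)\,da .
\]
This is a contraction of $C(X)$, and $\|\varsigma(a)\|\le\epsilon$ on the support of $\varphi_\epsilon$.

\begin{lemma}\label{lem: average}
There is a constant $C_1$ such that, for $0<\lambda\le1/(2c_0)$,
\[
\mathcal E(P_\epsilon w,2\lambda\epsilon)\le C_1\lambda^{N+1}\mathcal E(w,2\epsilon)+[w](4\epsilon)^p .
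\]
Moreover $|P_\epsilon w(x\ell)-P_\epsilon w(x)|\le[w](\|\ell\|+2\epsilon)^p$ for all $\ell\in\N$.
\end{lemma}
\begin{proof}
The second assertion holds because $\ell\varsigma(a)=\varsigma(a)\ell'$, where $\ell'=\varsigma(a)^{-1}\ell\varsigma(a)$ lies in $\N$ and has norm at most $\|\ell\|+2\epsilon$.

For the first, fix $x$, let $\|g\|\le2\lambda\epsilon$ and put $b=\pi g$. On the support of $\varphi_\epsilon$ we have $|ba|\le2\epsilon/c_0$, and $g\varsigma(a)=\varsigma(ba)\ell$ with $\ell\in\N$ and $\|\ell\|\le4\epsilon$. So $P_\epsilon w(xg)$ is within $[w](4\epsilon)^p$ of $\int w(x\varsigma(ba))\varphi_\epsilon(a)\,da$. For $|a|\le2\epsilon/c_0$ write $w(x\varsigma(a))=Q(a)+R(a)$, where $Q\in\mathcal P$ and $|R|\le\mathcal E(w,2\epsilon)$, and extend $R$ by zero. The last integral equals
\[
\int Q(ba)\varphi_\epsilon(a)\,da+\int R(a)\varphi_\epsilon(b^{-1}a)\,da .
\]
As a function of $b$, the first term belongs to $\mathcal P$. The second is a smooth function of $\dil_{1/\epsilon}b$, whose derivatives up to order $N+1$ are bounded on the unit ball by $C\sup|R|$. It therefore differs from its Taylor polynomial of weighted degree $N$ by at most $C(|b|/\epsilon)^{N+1}\sup|R|$.
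\end{proof}

Averaging improves the polynomial approximation, but it gives no useful bound for loops much smaller than $\epsilon$. The next lemma restores such a bound.

\begin{lemma}\label{lem: repair}
Let $w\in C(X)$ and $K>0$, and suppose that $|w(x\ell)-w(x)|\le K(\|\ell\|+2\epsilon)^p$ for all $x\in X$ and $\ell\in\N$. Then there is $w'\in C(X)$ with $[w']\le4^pK$ and $\|w'-w\|_\infty\le4^pK\epsilon^p$.
\end{lemma}
\begin{proof}
Define
\[
w'(x)=\inf\Big\{w(x\ell_1\cdots\ell_n)+4^pK\sum_{i=1}^n\|\ell_i\|^p:\ n\ge0,\ \ell_i\in\N\Big\}.
\]
Clearly $w'\le w$ and $w'(x)\le w'(x\ell)+4^pK\|\ell\|^p$. Using $\ell^{-1}$ as well gives the bound on $[w']$. By Lemma \ref{lem: loops},
\[
(\|\ell_1\cdots\ell_n\|+2\epsilon)^p\le4^p\sum_i\|\ell_i\|^p+4^p\epsilon^p,
\]
so $w'\ge w-4^pK\epsilon^p$. Only products with $4^pK\sum_i\|\ell_i\|^p\le2\|w\|_\infty$ matter in the infimum. These lie in a fixed ball, again by Lemma \ref{lem: loops}, and so $w'$ is continuous.
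\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: smoothing} for $p>1$]
Since $r<p<N+1$, we can fix $\lambda\le1/(3c_0)$ so small that
\[
4^p\lambda^p\le\lambda^r\qquad\text{and}\qquad C_1\lambda^{N+1}\le\tfrac12\lambda^r .
\]
Put $\epsilon_j=\lambda^j$ and $P_j=P_{\epsilon_j}$. The hypothesis gives $|u(xg)-u(x)|\le1+\|g\|^p$ for all $g$. Lemma \ref{lem: repair} with $K=\epsilon=1$ produces $u_0$ with $[u_0]\le4^p$ and $\|u_0-u\|_\infty\le4^p$. Given $u_j$, let $u_{j+1}$ be the result of applying Lemma \ref{lem: repair} to $P_ju_j$ with $K=4^{p(j+1)}$ and $\epsilon=\epsilon_j$. This is permitted by Lemma \ref{lem: average}, and by induction
\begin{equation}\label{eq: increments}
[u_j]\le4^{p(j+1)},\qquad\|u_{j+1}-P_ju_j\|_\infty\le4^{p(j+2)}\epsilon_j^p\le16^p\epsilon_j^r .
\end{equation}
The numbers $\mathcal E_j=\mathcal E(u_j,2\epsilon_j)$ satisfy $\mathcal E_0\le C$ and, by Lemma \ref{lem: average}, $\mathcal E_{j+1}\le\frac12\lambda^r\mathcal E_j+2\cdot16^p\epsilon_j^r$. Hence $\mathcal E_j\le C\epsilon_j^r$.

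We next pass to the limit. Let $\xi_i=\varsigma(a_i)$, where the $a_i$ are independent with densities $\varphi_{\epsilon_i}$. For $m>j$, (\ref{eq: increments}) gives
\begin{equation}\label{eq: random product}
\big|u_m(x)-\E[u_j(x\xi_{m-1}\cdots\xi_j)]\big|\le C\epsilon_j^r,\qquad\|\xi_{m-1}\cdots\xi_j\|\le\tfrac32\epsilon_j .
\end{equation}
Increasing $m$ replaces $x$ inside the expectation by $xh$, with $h$ random and $\|h\|\le\frac32\epsilon_m$. By equicontinuity, for fixed $j$ the expectations converge uniformly as $m\to\infty$. Since $j$ is arbitrary, $u_m$ converges uniformly to some $\tilde u\in C(X)$. The case $j=0$ gives $\|\tilde u-u\|_\infty\le C$.

Now replace $x$ by $xg$ in (\ref{eq: random product}), where $\|g\|\le\epsilon_j/2$. Then $\|g\xi_{m-1}\cdots\xi_j\|\le2\epsilon_j$, so we may approximate $u_j$ by a single polynomial with error $\mathcal E_j$. An average of right translates of this polynomial again lies in $\mathcal P$. Letting $m\to\infty$, we find for every $x$ and $j$ a polynomial $Q^{x,j}\in\mathcal P$ such that
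\[
|\tilde u(xg)-Q^{x,j}(\pi g)|\le C\epsilon_j^r\qquad\text{whenever }\|g\|\le\epsilon_j/2 .
\]
By (\ref{eq: coefficients}), the part of degree $k$ of $Q^{x,j+1}-Q^{x,j}$ is at most $C\epsilon_j^{r-k}$. Since $r>N$, these polynomials converge to some $Q^x$, whose parts of positive degree are bounded by $C$. Summing the geometric series gives
\[
|\tilde u(xg)-Q^x(\pi g)|\le C\|g\|^r\qquad\text{for }\|g\|\le\tfrac12 .
\]
For larger $g$ the same holds with the constant $C(\|u\|_\infty+1)$, because $\tilde u$ is bounded and $N<r$.

It remains to check that $Q^x$ is continuous in $x$. Choose $g_1,\dots,g_n\in B(1)$ whose truncations form a basis of $T^N(V)$. The last estimate exhibits the part of degree $k$ of $Q^x$ as the uniform limit, as $t\to0$, of a fixed linear combination of the continuous functions $t^{-k}\tilde u(x\dil_tg_i)$.
\end{proof}

\section{Differential equations and the converse to the universal limit theorem}
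We use Davie's notion of solution \cite{Davie}, which makes sense on an arbitrary compact subset of a Banach space. Let $q\ge1$ and $N=\lfloor q\rfloor$. A modulus is a non-decreasing function $\theta:[0,\infty)\to[0,\infty)$ with $\theta(t)=o(t)$ as $t\to0$.

\begin{definition}\label{def: equation}
A $q$-equation consists of a compact subset $K$ of a Banach space $E$ and continuous maps $f^{(k)}:K\to L(V^{\otimes k},E)$ for $1\le k\le N$. For $a\in G_N$ write
\[
\Phi(y,a)=y+\sum_{k=1}^Nf^{(k)}(y)a_{[k]} .
\]
A solution driven by a $q$-rough path $\gamma$ is a continuous path $y$ in $K$ such that, for some control $\omega$ and modulus $\theta$,
\begin{equation}\label{eq: davie}
|y_t-\Phi(y_s,\gamma_{s,t})|\le\theta(\omega(s,t))\qquad\text{for all }s\le t .
\end{equation}
The equation is well posed if there is exactly one solution for every $\gamma$ and every $y_0\in K$, and all these solutions satisfy (\ref{eq: davie}) with $\omega=\omega_\gamma$ and a common $\theta$.
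\end{definition}

\begin{remark}
For $q=1$, (\ref{eq: davie}) is equivalent to $y_t=y_0+\int_0^tf^{(1)}(y)\,d\gamma$, and a common $\theta$ exists automatically. Well-posedness then means just existence and uniqueness. For general $q$, vector fields of class $\mathrm{Lip}(\alpha)$ with $\alpha>q$ on a compact manifold give a well-posed equation \cite[Chapter 10]{FV}.

In any well-posed equation the $f^{(k)}$ are the usual Euler coefficients, in that $f^{(k+1)}(y)(v\otimes\cdot)$ is the derivative of $f^{(k)}$ along the solution driven by $t\mapsto tv$. Indeed, this solution satisfies $\Phi(y_t,a)=\Phi(y_0,e^{tv}a)+o(t^q)$ for $|a|\le t$, and (\ref{eq: coefficients}) allows us to compare coefficients.
\end{remark}

The direct half of the correspondence extends the continuity result of \cite[Section 4]{CT1} to all well-posed equations.

\begin{proposition}\label{prop: direct}
The terminal values $y_0\cdot\gamma=y_1$ of a well-posed $q$-equation define a continuous action of $\C_q$ on $K$.
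\end{proposition}
\begin{proof}
We verify the four properties in Lemma \ref{lem: descent}. Reparameterisations and restrictions of solutions are solutions, so uniqueness gives (1) and (2).

For (3), let $y$ be driven by $\gamma$ and fix $s<t$. Let $z$ be the state reached from $y_s$ by running $\gamma|_{[s,t]}$ and then its reverse. The total increment of this control is $\one$, so $|z-y_s|\le\theta(2^q\omega_\gamma(s,t))$. The solution passes through $y_t$, so also $|z-\Phi(y_t,\gamma_{s,t}^{-1})|\le\theta(\omega_\gamma(s,t))$. These two bounds show that $y$ run backwards is a solution driven by $\overleftarrow\gamma$.

For (4), let $\gamma^n\to\gamma$ boundedly, and let $\sigma_n$ be the inverse of $t\mapsto(t+\omega_{\gamma^n}(0,t))/(1+\omega_{\gamma^n}(0,1))$. The $\sigma_n$ are uniformly Lipschitz, and the paths $\gamma^n\circ\sigma_n$ have a common control $C(t-s)$. The corresponding solutions are thus equicontinuous. Every subsequence has a further subsequence along which they converge and $\sigma_n\to\sigma$. The limit satisfies (\ref{eq: davie}) for $\gamma\circ\sigma$, and uniqueness identifies its terminal value.
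\end{proof}

We can now prove the main result. Let $\Gamma$ be a cocompact lattice in $G_N$, which exists because the free nilpotent Lie algebra has rational structure constants. The group $\C_q$ acts through $\pi$ on the compact manifold $M=\Gamma\backslash G_N$. A point of $M$ records the truncated signature of the driver modulo $\Gamma$. For $N=1$ the manifold $M$ is a torus. By compactness there is $\epsilon_*\in(0,1]$ such that
\begin{equation}\label{eq: free}
ma=m,\quad m\in M,\quad|a|\le\epsilon_*\qquad\text{imply}\qquad a=\one .
\end{equation}

\begin{theorem}\label{thm: converse}
Let $\C_p$ act continuously on a compact metric space $X$.
\begin{enumerate}
\item If $p=1$, then there is a homeomorphism from $X$ onto a subset of $\ell^2$ which carries the action to that of a well-posed $1$-equation.
\item If $1\le q<p$ and $N=\lfloor q\rfloor$, then there is a homeomorphism from $X\times M$ onto a subset of the sequence space $c_0$ which carries the diagonal action of $\C_q$ to that of a well-posed $q$-equation.
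\end{enumerate}
\end{theorem}
\begin{proof}
Put $Z=X\times M$ and fix a metric $d$ on it.

\emph{The case $p=1$.} The observables on $X$ form a subspace of the separable space $C(X)\times C(X,V^*)$. Choose a dense sequence $(u_n)$ of non-zero observables. Define
\[
\iota(x)=\big(2^{-n}u_n(x)/\|u_n\|_{(1)}\big)_{n},\qquad f^{(1)}(\iota(x))=\big(2^{-n}u_n^{(1)}(x)/\|u_n\|_{(1)}\big)_{n}.
\]
By Theorem \ref{thm: smoothing}, $\iota$ is an embedding of $X$ in $\ell^2$. The map $f^{(1)}$ is continuous, and trajectories of the action are solutions. We must show that there are no others.

Let $\iota(x_t)$ be any solution driven by $\gamma$. Then (\ref{eq: chain}) holds along $x_t$ for each $u_n$, and hence for every observable on $X$. We claim that it holds along $z_t=(x_t,\gamma_t+\Gamma)$ for every observable $U$ on $Z$. By the product rule this is true for $U(x,m)=u(x)\kappa(m)$, where $u$ is a complex observable on $X$ and $\kappa$ is a character of the torus. Translations of the torus commute with the action, so each Fourier component $u(x)\kappa(m)$ of a general $U$ is an observable on $Z$. Multiplying it by $\bar\kappa$ shows that $u$ is an observable on $X$. The Fej\'er means of $U$ and $U^{(1)}$ converge uniformly, and the claim follows.

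Let $L$ be the length of $\gamma|_{[s,t]}$. The claim gives $|U(z_t)-U(z_s)|\le\|U\|_{(1)}L$ for all $U$. If $L=0$ then $z_t=z_s$. If $L$ is small and positive, Corollary \ref{cor: separation} with $\epsilon=2CL$ shows that $z_t\in z_sB(2CL)$. In either case
\[
z_t=z_sS_{s,t}(\gamma)\ell\qquad\text{with }\|\ell\|\le(2C+1)L .
\]
The element $\ell$ fixes the second component of $z_t$, so $\ell\in\N$ for small $L$ by (\ref{eq: free}). Apply this on each interval of a fine partition. By Lemma \ref{lem: loops} and the continuity of the action, $z_1=z_0S(\gamma)$. The same argument applies on any interval $[0,t]$, so the solution is a trajectory.

\emph{The case $q<p$: construction of the equation.} Decreasing $p$ if necessary, we assume that $p<N+1$, and we fix $r\in(q,p)$. Norms and balls refer to $\C_p$. Let $W\subset Z\times Z$ be the compact set of pairs with the same component in $M$. For each $n$ with $\epsilon_n:=n^{-1/p}\le\epsilon_*$, choose $\eta_n\in(0,1/n)$ such that
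\begin{equation}\label{eq: tolerance}
d(z,z')<\eta_n\quad\text{implies}\quad d(zg,z'g)\le n^{-2}\text{ for all }g\in B(2n).
\end{equation}
Define
\[
O_n=\{(z,z')\in W:d(z\ell,z')<\eta_n\text{ for some }\ell\in\N\cap B(\epsilon_n)\}.
\]
This set is open in $W$. By (\ref{eq: free}) it contains every pair in $W$ with $z'\in zB(\epsilon_n)$. Corollary \ref{cor: separation} and the compactness of $W\setminus O_n$ therefore give a finite set $\mathcal U_n$ of observables on $Z$, each of norm at most $Cn^{r/p}$, such that for $(z,z')\in W$
\begin{equation}\label{eq: certificate}
\max_{u\in\mathcal U_n}|u(z)-u(z')|\le\tfrac12\quad\text{implies}\quad(z,z')\in O_n .
\end{equation}

The first coordinates of our embedding $\iota$ are those of a smooth embedding of $M$ in a Euclidean space. They are observables by Taylor's theorem. The remaining coordinates are the functions $u/n$ for $u\in\mathcal U_n$, listed in order of increasing $n$. Their norms tend to zero because $r<p$. Hence $\iota$ is a continuous map from $Z$ to $c_0$, and the coefficients of its coordinates form continuous maps $\iota^{(k)}:Z\to L(V^{\otimes k},c_0)$. A pair of distinct points lies in only finitely many $O_n$, so $\iota$ is injective by (\ref{eq: certificate}). Put $K=\iota(Z)$ and $f^{(k)}=\iota^{(k)}\circ\iota^{-1}$. Then
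\begin{equation}\label{eq: expansion}
|\iota(zg)-\Phi(\iota(z),\pi g)|\le C\|g\|^r .
\end{equation}
Trajectories driven by $q$-rough paths thus satisfy (\ref{eq: davie}) with $\theta(t)=Ct^{r/q}$.

\emph{The case $q<p$: uniqueness.} Let $\iota(z_t)$ be any solution driven by a $q$-rough path $\gamma$, and write $z_t=(x_t,m_t)$. We may assume that its control dominates both $\omega_\gamma(s,t)$ and $t-s$. By (\ref{eq: expansion}), after enlarging $\theta$,
\[
|\iota(z_t)-\iota(z_sS_{s,t}(\gamma))|\le\theta(\omega(s,t)).
\]
Choose a partition with $\omega(0,t_i)=i\,\omega(0,1)/n$ and put $g_i=S_{t_{i-1},t_i}(\gamma)$. Superadditivity gives $\omega(t_{i-1},t_i)\le\omega(0,1)/n$, and so
\begin{equation}\label{eq: jumps}
\max_i|\iota(z_{t_i})-\iota(z_{t_{i-1}}g_i)|=o(1/n).
\end{equation}
The translations of $M$ by the elements $\gamma_{t,1}$ are uniformly Lipschitz. Consecutive points $m_{t_i}\gamma_{t_i,1}$ are therefore $o(1/n)$ apart, which gives $m_1=m_0\gamma_{0,1}$. The same argument gives $m_t=m_s\gamma_{s,t}$ for all $s\le t$.

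The pairs $(z_{t_{i-1}}g_i,z_{t_i})$ consequently lie in $W$. For large $n$ they lie in $O_n$, by (\ref{eq: certificate}) and (\ref{eq: jumps}). So there are $\ell_i\in\N\cap B(\epsilon_n)$ with $d(z_{t_{i-1}}g_i\ell_i,z_{t_i})<\eta_n$. Since $\|g_i\ell_i\|\le2$ for large $n$, we can use (\ref{eq: tolerance}) $n$ times to obtain
\[
d(z_0g_1\ell_1\cdots g_n\ell_n,z_1)\le1/n .
\]
Finally $\sum_i\|\ell_i\|^p\le n\epsilon_n^p=1$. Lemma \ref{lem: loops} and the continuity of the action give $z_1=z_0S(\gamma)$, and the same argument applies on any interval $[0,t]$.
\end{proof}

\subsection{Uniqueness of the topology}
Let $\C$ be $\C_1$, or $\C_{p-}$ with $1<p\le\infty$. We call an action of $\C$ on a compact metric space $X$ \emph{differential} if the following holds for $q=1$ in the first case, and for every $q<p$ in the second: there are a well-posed $q$-equation on some set $K$ and a continuous surjection $K\to X$ which commutes with $\C_q$. This definition refers to no topology on $\C$.

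\begin{theorem}\label{thm: unique}
There is exactly one separable group topology on $\C$ whose continuous actions on compact metric spaces are the differential ones, namely $\chib$. On $\C_1$ it is also the weakest topology for which the It\^o maps $g\mapsto yg$ of all well-posed $1$-equations are continuous.
\end{theorem}
\begin{proof}
Actions which are continuous for $\chib$ are differential by Theorem \ref{thm: converse}. Differential actions are continuous by Proposition \ref{prop: direct}, since $K\times B_q(R)\to X\times B_q(R)$ is a quotient map.

It remains to recover a separable group topology from its actions, which we do by a standard construction going back to Teleman \cite{Teleman}. Given a neighbourhood $U$ of $\one$, choose a continuous left-invariant pseudometric $\varrho\le1$ with $\{g:\varrho(\one,g)<1\}\subset U$. Let $X$ be the set of functions $\C\to[0,1]$ which are $1$-Lipschitz for $\varrho$, with the topology of pointwise convergence. It is compact, and it is metrisable by separability. The action $(xg)(h)=x(gh)$ is continuous, because
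\[
|x'(g'h)-x(gh)|\le\varrho(g'h,gh)+|x'(gh)-x(gh)| .
\]
For $x=\varrho(g_0,\cdot)$, the set $\{g:(xg)(\one)<1\}$ contains $g_0$ and lies in $g_0U$. The topology is therefore the weakest for which the orbit maps of all its continuous actions on compact metric spaces are continuous. This proves uniqueness, and the last assertion follows from the first part of Theorem \ref{thm: converse}.
\end{proof}

Convergent sequences lie in balls by Proposition \ref{prop: basic}, so we obtain a uniform boundedness principle.

\begin{corollary}
Let $\gamma^n$ and $\gamma$ be paths of bounded variation. Then $y\cdot\gamma^n\to y\cdot\gamma$ for every well-posed $1$-equation and every initial state $y$ if and only if the signatures converge and the tree-reduced lengths of the $\gamma^n$ are bounded.
\end{corollary}

\subsection{Revisiting the holonomy of a connection}
When the system has enough symmetry, the coordinates can be chosen finite-dimensional and the coefficients regular in the classical sense. Let $H$ be a compact Lie group, realised as a group of unitary matrices, with Lie algebra $\mathfrak h$. Let $\mathcal L_p=\{g\in\C_p:g_{[1]}=0\}$ be the group of unparameterised loops. A connection is a map $A:V\to L(V,\mathfrak h)$. Its holonomy along $\gamma$ is the terminal value of the solution of $dk_t=k_tA(\gamma_t)\,d\gamma_t$ started at the identity.

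\begin{theorem}\label{thm: holonomy}
Let $\rho:\mathcal L_1\to H$ be a homomorphism.
\begin{enumerate}
\item It is continuous if and only if it is the holonomy of a continuous connection.
\item Let $r>1$ be non-integer. If $\rho$ extends to a continuous homomorphism on $\mathcal L_p$ for some $p>r$, then it is the holonomy of a connection of class $C^{r-1}_{\mathrm{loc}}$. Conversely, the holonomy of such a connection extends continuously to $\mathcal L_q$ for every $q<r$.
\item It extends continuously to every $\mathcal L_p$ if and only if it is the holonomy of a smooth connection.
\end{enumerate}
\end{theorem}
\begin{proof}
The map $\gamma\mapsto\int A(\gamma)\,d\gamma$ preserves bounded convergence. For $q=1$ and continuous $A$ this is a property of the Riemann--Stieltjes integral, and for $q<r$ and $A\in C^{r-1}_{\mathrm{loc}}$ it is the continuity of the rough integral \cite{Lyons}, \cite[Chapter 10]{FV}. The holonomy solves a linear equation driven by this integral. Lemma \ref{lem: descent}, applied to $V\times H$, gives all the assertions that holonomies are continuous.

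Now let $\rho$ be continuous on $\mathcal L_p$. We take $p=r=1$ for the first item. For the second we decrease $p$ so that $N<r<p<N+1$. The formulas
\[
c(x,g)=\rho\big(e^xge^{-x-g_{[1]}}\big),\qquad(x,k)g=(x+g_{[1]},k\,c(x,g))
\]
define a continuous action on $V\times H$ which commutes with left multiplication by $H$. Since $g_{[1]}$ is bounded on balls, it extends continuously to the one-point compactification, and Theorem \ref{thm: smoothing} applies there.

Take a locally finite smooth partition of unity $(\phi_i)$ on $V$ with compact supports. Choose matrix-valued observables $U_i$ with $|U_i(x,k)-k|<\delta$ for $x$ in the support of $\phi_i$, in the Hilbert--Schmidt norm. Put
\[
U(x,k)=\sum_i\phi_i(x)\int_Hh^{-1}U_i(x,hk)\,dh .
\]
Then $|U(x,k)-k|<\delta$ and $U(x,hk)=hU(x,k)$. For small $\delta$ we may compose $U$ with the nearest-point projection onto $H$, which is smooth near $H$ and commutes with left multiplication. The result has the form $k\zeta(x)$, with $\zeta:V\to H$ continuous. Locally uniform expansions of the kind defining an observable are preserved by averaging over $H$ and, by Taylor's theorem, by composition with smooth functions. Hence
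\begin{equation}\label{eq: gauge}
\tilde c(x,g):=\zeta(x)^{-1}c(x,g)\zeta(x+g_{[1]})=1+\sum_{k=1}^NA^{(k)}(x)g_{[k]}+O(\|g\|^r)
\end{equation}
for $\|g\|\le1$, locally uniformly in $x$ and with continuous $A^{(k)}$. When $p=1$ the error is $o(\|g\|)$. The map $A=A^{(1)}$ is a connection, because $\tilde c$ takes values in $H$. We also have $\tilde c(x,gh)=\tilde c(x,g)\tilde c(x+g_{[1]},h)$. For $\gamma$ of bounded variation, $k_t=\tilde c(0,S_{0,t}(\gamma))$ therefore solves $dk=kA(\gamma)\,d\gamma$. So $A$ has holonomy $\zeta(0)^{-1}\rho\,\zeta(0)$, and conjugating $A$ by a constant completes the proof of the first item.

For the second we must check the regularity of $A$. Let $w$ be a unit vector and let $|t|\le|v|\le\frac12$. Expand both sides of
\[
\tilde c(x+v,e^{tw})=\tilde c(x,e^v)^*\,\tilde c(x,e^ve^{tw})
\]
by (\ref{eq: gauge}). Up to errors $O(|v|^r)$, the left side is a polynomial in $t$ with linear coefficient $A(x+v)w$, and the right side is a polynomial in $(v,t)$ of total degree at most $N$. Comparing the coefficients of $t$ shows that $A(x+v)$ is within $O(|v|^{r-1})$ of a polynomial in $v$ of degree at most $N-1$, locally uniformly in $x$. This characterises $C^{r-1}_{\mathrm{loc}}$ \cite{Campanato}.

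For the third item, $c(x,e^v)$ is the holonomy of the triangle with vertices $0$, $x$ and $x+v$. By the second item it can be computed from a connection with as many derivatives as we please, so it is smooth in $(x,v)$. Its derivative in $v$ at $v=0$ is a smooth connection. This connection is obtained from any of the previous ones by passing to the radial gauge, so its holonomy is $\rho$.
\end{proof}

\end{document}
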